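# Convergent Probabilistic Abstractions for Reversible Polynomial Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esparza and Gaiser showed how to bound reachability probabilities of probabilistic programs using any abstract domain. For infinite-state programs these bounds need not converge. We give a convergent method for loops with finite control, any number of rational variables, and randomly chosen invertible polynomial updates. If the updates are affine, the probability of reaching a finite set is computable to any precision, and it is decidable whether it is 1, although it is undecidable whether it is 0. The same holds for nonlinear updates, unless they commute up to finite index. Under a Lie bracket condition, the final states may be given by arbitrary polynomial equations. The method uses infinitely many congruence abstractions, all controlled by one finite certificate.

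## 1 Introduction

A verifier for probabilistic programs should bound the probability of reaching a set of final states from below and from above, as tightly as the user asks. Lower bounds converge if one simply unrolls the program. Upper bounds must account for the executions that are still running. Game-based abstraction [18] does this with a finite stochastic game, and Esparza and Gaiser [12] showed how to build the game over any abstract domain, such as intervals, polyhedra or grids (congruences). They refine by unrolling before they widen, and note that this is complete when the state space is finite and only widening loses precision. This leaves open for which infinite-state numerical programs the bounds can be made to converge.

We obtain convergence for *reversible* programs. Such a program has a strongly connected control graph whose edges are taken with fixed probabilities. Each edge applies a polynomial map with a polynomial inverse, for instance $x := 3x+2$ or $y := y+x^2z$. The only test on the variables is whether a final state has been reached. We compute the reachability probability to any precision, and decide whether it is 1, in the following cases.

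1. The updates are affine and there are finitely many final states. Nothing is assumed about dimension, eigenvalues or commutativity (Theorem 2).
2. The updates are polynomial and do not commute up to finite index, and there are finitely many final states. This condition is decidable (Theorem 2).
3. The final states are given by arbitrary polynomial equations, and the commutators of the updates move the initial state in every direction that the polynomial invariants allow. For affine programs there is also a more general criterion (Theorem 3).

Ordinary reachability is undecidable already in the first case. The probability becomes uncomputable if we admit one non-invertible assignment, or zero tests, or a half-space of final states. The hypothesis in the third case cannot be dropped without solving the Skolem problem. For finite sets of final states one case remains open, namely nonlinear updates that commute up to finite index. We reduce it to a non-probabilistic orbit problem.

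No single finite game can deliver these results. We use a different grid abstraction for each time scale, and show that one finite certificate bounds the behaviour of all of them.

After discussing related work, we explain the idea on an example. Section 2 defines the programs. Section 3 presents the abstractions and the algorithm. Section 4 treats nondeterminism and the limits of the results. The longer proofs are in the appendix.

**Related work.** Reachability probabilities can be approximated for pushdown systems [13], and for decisive Markov chains with a decidable reachability problem [1]. Faure, Finkel and Ye [14] compute unrolling depths in advance for classes of decisive chains. Our chains are in general not decisive. Eagerness [2], divergence [15] and the abstractions of [5] provide sufficient conditions beyond decisiveness, and our horizons (Definition 4) are a condition of the same kind. Our contribution is to establish such a condition automatically for polynomial programs. Meyer and Giesl [20] decide universal positive almost-sure termination for loops with linear inequality guards and two commuting diagonalizable updates, a result incomparable with ours. For one linear update and one final state, our problem is the orbit problem of Kannan and Lipton [17].

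Varopoulos showed that simple random walk on a finitely generated group is recurrent only if the group is virtually $\mathbb Z^k$ with $k\le2$ (see [25]). This does not apply to orbits, whose stabilizers can be large. For linear groups with semisimple Zariski closure, exponential escape from subvarieties is known [3,6], which is a better rate than ours. Congruence quotients are a standard tool in that setting [19]. We need arbitrary linear groups, nonlinear maps and computable constants.

We borrow several techniques. The $p$-adic interpolation of iterates goes back to Skolem. It was developed for polynomial maps by Bell [7] and Poonen [24], and applied to groups by Cantat and Xie [9]. Building short words from commutators is the Solovay–Kitaev idea, used modulo prime powers in [16]. Weighting brackets by their length, and deriving Nash inequalities by averaging, come from analysis on groups [11,25].

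### 1.1 An example

Consider the following program, in the guarded command notation of [12].

```
int x = 1, y = 0;
A: true -> 0.25:(x' = x+1) + 0.25:(x' = x-1)
         + 0.25:(y' = y+x) + 0.25:(y' = y-x);
reach: (x = 0) & (y = 0)
```

The final state can be reached from every point of $\mathbb Z^2$. Consequently every valid abstraction in the sense of [12], over any domain, gives the upper bound 1 for the maximal reachability probability.

To see this, let $u(\sigma)$ be the least upper bound that the game assigns to an abstract state containing the reachable configuration $\sigma$. Then $u=1$ at the final state, and elsewhere $u(\sigma)$ is at least the average of $u$ over the successors of $\sigma$. As $u$ takes finitely many values, it has a minimum. The minimum propagates along a path to the final state, so it is 1.

The true probability is smaller than 1, as we now explain.

### 1.2 Constructing an upper bound

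Execute each of $x:=x+1$, $y:=y+x$, $x:=x-1$, $y:=y-x$ exactly $s$ times, in this order. These $4s$ steps add $s^2$ to $y$ and leave $x$ unchanged. So in $O(r)$ steps we can add any number below $r^2$ to $y$ and any number below $r$ to $x$. From every state this gives $r^3$ results that are distinct modulo $r^2$.

Now abstract the program modulo $r^2$. We will see that the short paths force the abstraction to spread its mass: after $n\approx r^2$ steps, each abstract state has probability $O(r^{-3})$. Choosing the modulus according to $n$, we find that the final state is occupied at time $n$ with probability $O(n^{-3/2})$. Unrolling to depth $T$ therefore misses only $O(T^{-1/2})$ of the reachability probability, whatever the starting point. In particular, from distant states the final state is unlikely ever to be reached.

For general updates, commutators are not translations. However, suitable powers of the updates are close to the identity modulo powers of a prime, and there the same calculation holds to leading order.

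## 2 Reversible Probabilistic Programs

**Definition 1.** A *reversible probabilistic program* (RPP) $P$ consists of a finite strongly connected directed multigraph $(Q,E)$ and an initial configuration $\sigma_0=(q_0,x_0)\in Q\times\mathbb Q^d$. Each edge $e:q\to q'$ carries

- a rational probability $\mathrm{pr}(e)>0$, where the probabilities of the edges leaving $q$ sum to 1, and
- an *update* $f_e:\mathbb Q^d\to\mathbb Q^d$, which is a polynomial map with a polynomial inverse, both with rational coefficients.

The program moves from $(q,x)$ to $(q',f_e(x))$ with probability $\mathrm{pr}(e)$. It is *affine* if all updates are affine.

A set $F$ of configurations is *algebraic* if each $F_q=\{x:(q,x)\in F\}$ is given by polynomial equations over $\mathbb Q$. Dimensions and inclusions of algebraic sets refer to their complex points.

**Definition 2.** Let $\mathrm{Reach}(P,F)$ be the probability of ever visiting $F$ from $\sigma_0$. The *reachability problem* has two parts: compute $\mathrm{Reach}(P,F)$ up to a given rational error $\varepsilon>0$, and decide whether $\mathrm{Reach}(P,F)=1$.

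A *walk* is a path that may also traverse edges backwards, applying $f_e^{-1}$. Let $\Omega$ be the set of configurations joined to $\sigma_0$ by a walk. The maps computed along closed walks at $q_0$ form the *loop group* $\Gamma$. We write $gh$ for "first $g$, then $h$". Let $X=\Gamma(x_0)$, and let $V$ be its Zariski closure. We call $P$ *almost commutative* if some subgroup of finite index in $\Gamma$ acts commutatively on $X$. The stationary distribution of the control graph is denoted by $\pi$.

**Definition 3.** Let $p$ be an odd prime. An RPP is *normal* for $p$ if $x_0=0$, the edges of an undirected spanning tree carry the identity, and all $f_e^{\pm1}$ have $p$-integral coefficients and are coefficientwise congruent to the identity modulo $p$.

In a normal program the updates generate $\Gamma$, and $\Omega=Q\times X$. We write $|g|$ for the length of $g\in\Gamma$ as a word in the $f_e^{\pm1}$.

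**Lemma 1.** *Every RPP can be made normal, effectively, by adding finite control and changing coordinates at each location. Neither operation affects the distribution of the time at which $F$ is reached. Affine programs remain affine, finite and algebraic sets remain so, and the new program is almost commutative iff the old one is.*

*Proof.* Translate $x_0$ to 0, and choose an odd prime $p$ dividing no denominator in the $f_e^{\pm1}$. An update $f$ permutes the finite set $(\mathbb Z/p^2)^d\times \mathrm{GL}_d(\mathbb F_p)$ by $(x,A)\mapsto(f(x),Df(x)A)$. Record this pair in the control state, and keep the undirected component of $(q_0,0,I)$. It is strongly connected, because $(q,x,A)\mapsto\pi(q)$ is a positive stationary measure. The new loop group $\Gamma'$ has finite index in $\Gamma$, and its elements satisfy $g(0)\equiv0 \pmod{p^2}$ and $Dg(0)\equiv I \pmod p$.

Choose a spanning tree, and let $t_q$ be the map along the tree from the initial location to $q$. Replace the update of $e:q\to q'$ by $t_{q'}^{-1}\circ f_e\circ t_q\in\Gamma'$. Finally replace each update $g$ by $x\mapsto g(px)/p$, which is congruent to the identity modulo $p$. Transform $F$ accordingly.

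If a finite-index subgroup of $\Gamma'$ acts commutatively on $\Gamma'(0)$, its normal core in $\Gamma$ acts commutatively on every translate of $\Gamma'(0)$, hence on $X$. The converse is clear. ∎

**Definition 4.** A *horizon* is a computable function $T$ with the following property. For every rational $\varepsilon>0$ and every $\sigma\in\Omega$, the probability that $F$ is reached from $\sigma$, but not within $T(\varepsilon)$ steps, is at most $\varepsilon$.

Every configuration of $\Omega$ lifts to the normal program, so a horizon for the latter is one for the original.

**Lemma 2.** *Given $P$, an algebraic set $F$ and a horizon, the reachability problem can be solved.*

*Proof.* For the approximation, unroll to depth $T(\varepsilon)$.

Let $Z$ be the set of configurations that have a path to $F$ of length at most $T(1/2)$. It is a finite union of preimages of $F$, hence algebraic. We claim that $\mathrm{Reach}(P,F)=1$ iff every execution from $\sigma_0$ stays in $Z$ until it visits $F$. If this holds, each block of $T(1/2)$ steps reaches $F$ with probability bounded below. If it fails, then with positive probability an execution avoids $F$ and arrives at a configuration whose reachability probability is at most $1/2$.

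We decide the condition by backward analysis over algebraic sets, as in [22]. Let $Z_0=Z$ and
$$Z_{n+1}=F\cup\{\sigma\in Z:\text{all successors of }\sigma\text{ lie in }Z_n\}.$$
This descending chain stabilizes by Hilbert's basis theorem, and stabilization is detected with Gröbner bases. The condition holds iff $\sigma_0$ lies in the limit. ∎

The same backward analysis, with $F=\emptyset$ and with the inverse updates included, decides whether $X$ is contained in a given algebraic set.

## 3 Grid Abstractions of Probabilistic Programs

Unless stated otherwise, $P$ is from now on normal for $p$. Let $(S_n)$ be the *lazy* chain, which idles with probability $1/2$, otherwise makes a step of $P$, and does not stop at $F$. Idling only delays the first visit to $F$. So a computable bound on $\sum_{n>T}\Pr_\sigma(S_n\in F)$ that is uniform in $\sigma\in\Omega$ and tends to 0 yields a horizon.

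The letter $C$ denotes positive constants that can be computed from the given data and may change from line to line. They never depend on the time, the modulus or the starting configuration.

### 3.1 Abstracting RPPs

**Definition 5.** Let $X_J$ be the image of $X$ in $(\mathbb Z/p^J)^d$. The *grid abstraction* $\mathcal M_J$ is the finite Markov chain on $Q\times X_J$ obtained by reducing $(S_n)$ modulo $p^J$. We identify its states with the sets of configurations they represent.

To study all $\mathcal M_J$ at once, we attach vector fields to the program. Let $\mathcal A$ be the Banach algebra of power series in $x_1,\dots,x_d$ over $\mathbb Q_p$ whose coefficients tend to 0. The norm is the largest $p$-adic absolute value of a coefficient. For $g\in\Gamma$ put $g^*\varphi=\varphi\circ g$. Then $(gh)^*=g^*h^*$ and $\|g^*-1\|\le1/p$. Since $p$ is odd, the series for $\log$ and $\exp$ converge at this radius, and
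$$\partial_g:=\log g^*,\qquad \|\partial_g\|\le 1/p,\qquad (g^n)^*=\exp(n\partial_g)\quad(n\in\mathbb Z).$$
For operators, congruence modulo $p^a$ means that the difference has norm at most $p^{-a}$. The exponential series gives
$$(g^{p^a})^*\equiv1+p^a\partial_g \pmod{p^{2a}}. \tag{1}$$
Thus $\partial_g$ is the limit of $((g^{p^a})^*-1)/p^a$, and so it is a continuous derivation of $\mathcal A$. For such a derivation $\zeta$, let $\zeta(x)$ be the vector of values of $\zeta x_1,\dots,\zeta x_d$ at $x\in\mathbb Z_p^d$. Then $(\zeta\varphi)(x)=\nabla\varphi(x)\cdot\zeta(x)$.

**Definition 6.** The *brackets* of length 1 are the $\partial_g$ with $g\in\Gamma$. Those of length $\ell+1$ are the commutators $[\partial_g,\zeta]$ with $\zeta$ of length $\ell$. A *frame* is a list of brackets $\zeta_1,\dots,\zeta_k$ with positive integer *weights* $m_i\le\mathrm{length}(\zeta_i)$, such that $\zeta_1(0),\dots,\zeta_k(0)$ are linearly independent. Its *total weight* is $D=\sum_i m_i$, and its *maximal weight* is $m=\max_i m_i$.

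Frames are our certificates. The vector $\zeta(0)$ can be computed modulo any power of $p$ by truncating the logarithms. Independence is witnessed by a minor that is nonzero modulo some power of $p$. Hence the frames of $P$ can be enumerated.

**Theorem 1.** *Given a frame, one can compute $b$ and $C$ such that, for all integers $t\ge0$ and $n\ge Cp^{2t}$, all $\sigma\in\Omega$, and every state $c$ of $\mathcal M_{mt+b}$,*
$$\Pr\nolimits_\sigma(S_n\in c)\le Cp^{-Dt}.$$

*Proof (Sketch).* The appendix proves the following three assertions.

1. A bracket $\zeta$ of length $\ell$ yields words of length $O(p^{j/\ell})$ that act near 0 approximately as translations by $p^j\zeta(0)$.
2. Products of these words, of length $O(p^t)$, send each point near 0 to at least $p^{Dt}/C$ different residue classes.
3. Averaging over these products gives a Nash inequality for $\mathcal M_{mt+b}$, which implies the bound. ∎

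The next lemma counts the abstract states that meet an algebraic set. Bounds of this order are due to Serre and Oesterlé [23]. We include a proof because we need a computable constant. For an ideal $I\subseteq\mathbb Q[x_1,\dots,x_d]$, let $H_I(s)$ be the dimension of the space of polynomials of degree at most $s$ modulo $I$.

**Lemma 3.** *The zeros of $I$ in $\mathbb Z_p^d$ meet at most $H_I(dp^J)$ residue classes modulo $p^J$.*

*Proof.* For $a\in\mathbb Z^d$ let
$$B_a(x)=\prod_{i=1}^d\binom{x_i-a_i-1}{p^J-1}.$$
By Lucas's theorem and continuity, $B_a$ maps $\mathbb Z_p^d$ to $\mathbb Z_p$, and modulo $p$ it is the indicator function of $x\equiv a\pmod{p^J}$. For each class that contains a zero of $I$, choose one such zero and one representative $a$. The values of these $B_a$ at these zeros form a matrix congruent to the identity. So the $B_a$ are linearly independent modulo $I$. ∎

**Corollary 1.** *Given a frame and an algebraic set of dimension at most $\delta\ge0$ containing $F\cap\Omega$, we have*
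$$\Pr\nolimits_\sigma(S_n\in F)\le Cn^{-(D-m\delta)/2}\qquad(n\ge1,\ \sigma\in\Omega).$$

*Proof.* A Gröbner basis gives $H_I(s)\le C(s+1)^\delta$ for the ideal at each location. So $F\cap\Omega$ meets at most $Cp^{mt\delta}$ states of $\mathcal M_{mt+b}$. Apply Theorem 1 with the largest admissible $t$. Small values of $n$ are absorbed in $C$. ∎

### 3.2 An Algorithm for Computing Reachability Probabilities

**Algorithm 1.** The input is a normal RPP and an algebraic set $F$.

1. Enumerate frames and algebraic sets $W\supseteq X$ defined over $\mathbb Q$. Stop when $D-m\delta\ge3$, where $\delta$ is the least nonnegative integer bounding all $\dim(F_q\cap W)$.
2. Corollary 1 gives $\Pr_\sigma(S_n\in F)\le Cn^{-3/2}$. Compute a horizon $T(\varepsilon)=\lceil C/\varepsilon^2\rceil$.
3. Apply Lemma 2.

The answer is correct whenever the first step halts. To prove that it halts, we need frames to exist. Let $L_m$ be the $\mathbb Q_p$-span of the brackets of length at least $m$, and let $\rho_m=\dim\{\zeta(0):\zeta\in L_m\}$. By the Jacobi identity, $L_1$ is a Lie algebra and $[L_1,L_m]\subseteq L_{m+1}$. The following lemma is proved in the appendix.

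**Lemma 4.** *Let $P$ be normal.*

- (a) *$V$ is irreducible over $\mathbb Q$.*
- (b) *$P$ is almost commutative iff its updates commute on $X$, and this is decidable.*
- (c) *If $\rho_2=0$, the updates commute on $X$.*
- (d) *If $\rho_1=\rho_2$, then $\rho_m=\rho_1$ for all $m$.*

The *commuting orbit problem* asks whether a point $y$ lies in the orbit of a point $x$ under a finitely generated group of polynomial automorphisms that acts commutatively on this orbit. Our first main result is the following.

**Theorem 2.** *For finite $F$, the reachability problem is solvable for all affine RPPs and for all RPPs that are not almost commutative. For the remaining RPPs it is Turing reducible to the commuting orbit problem.*

*Proof.* Normalize $P$ and apply the test of Lemma 4(b). Suppose $P$ is not almost commutative. Then $\rho_2\ge1$ by Lemma 4(c).

If $\rho_1\ge2$, take a bracket of length at least 2 that is nonzero at 0, and a second bracket independent of it at 0. Give them weights 2 and 1. If $\rho_1=1$, then $\rho_3=1$ by Lemma 4(d), and we take a single bracket with weight 3. In both cases $D=3$ and $\delta=0$, so Algorithm 1 halts.

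If $P$ is almost commutative, it is isomorphic to a program that adds constants to integer counters. The appendix computes this isomorphism and completes the proof. ∎

The proof also yields an analogue of Pólya's theorem. The chain of a normal RPP on $\Omega$ is recurrent iff $\Gamma$ acts on $X$ as the translations of some $\mathbb Z^k$ with $k\le2$ and the mean translation is zero.

We turn to infinite sets of final states. Call $P$ *bracket generating* if $\rho_2\ge\dim V$. For affine $P$, let $G$ be the Zariski closure of $\Gamma$ in the complex affine group. Let $N$ be the term at which the lower central series of $G$ stabilizes, so that $G/N$ is the largest nilpotent algebraic quotient of $G$.

**Theorem 3.** *For normal $P$ and algebraic $F$, the reachability problem is solvable in each of the following cases.*

- (a) *$P$ is bracket generating.*
- (b) *$P$ is affine, and no $F_q$ contains an orbit $N(x)$ with $x\in G(0)$. This condition is decidable.*

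*Proof.* Part (b) is proved in the appendix. For (a), first test whether $X=\{0\}$, in which case the chain is finite. Then test whether $X\subseteq F_q$ for some $q$, in which case the probability is 1. Otherwise $\dim V\ge1$ and $\dim(F_q\cap V)<\dim V$ for all $q$, by Lemma 4(a).

Apply Corollary 1 to the set $Q\times V$, which has probability 1, and to a frame of $\rho_1$ brackets of weight 1. This shows $\rho_1\le\dim V$. Hence $\rho_1=\rho_2=\dim V$, and $\rho_3=\dim V$ by Lemma 4(d). So there is a frame of $\dim V$ brackets of weight 3. With $W=V$ it satisfies $D-m\delta\ge3$, and Algorithm 1 halts. ∎

For example, consider a program with one location and two variables whose updates include $x:=x+1$, $y:=y+x^2$ and $x:=x+y$. Some power of each survives normalization. In the original coordinates their vector fields are nonzero multiples of $\partial_x$, $x^2\partial_y$ and $y\partial_x$. We have
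$$[\partial_x,[\partial_x,x^2\partial_y]]=2\partial_y,\qquad [y\partial_x,\partial_y]=-\partial_x,$$
so the program is bracket generating. Whatever its other updates and its initial state are, we can compute the probability that it ever satisfies a given polynomial equation.

## 4 Extending the Model: Nondeterminism and Limits

For affine programs and finite $F$, approximation does not need a strongly connected control graph. Unroll until all but $\varepsilon$ of the mass has reached $F$ or a bottom component. Then apply Theorem 2 to each of the finitely many configurations reached in such a component.

The programs of [12] are also nondeterministic. Allow each location to have several commands, each a distribution over outgoing edges, and let a scheduler choose among them. Assume that choosing commands uniformly at random gives an RPP $P_u$.

**Theorem 4.** *If $P_u$ is not almost commutative and $F$ is finite, then the minimal reachability probability is computable to any precision, and it is decidable whether it is 1.*

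*Proof.* The proof of Theorem 2 gives a horizon $T$ for $P_u$. Let $\varepsilon<1$. The configurations with a path to $F$ of length at most $T(\varepsilon)$ form a finite set $Z$, since the updates are injective. From $\Omega\setminus Z$, the uniform scheduler reaches $F$ with probability at most $\varepsilon$.

Merge all configurations outside $Z$ into a non-final sink, and compute the minimal reachability probability $v$ of the resulting finite Markov decision process. The true minimum lies in $[v,\,v+(1-v)\varepsilon]$. In particular it is 1 iff $v=1$. ∎

**Proposition 1.** *Consider affine RPPs.*

- (a) *It is undecidable whether $\mathrm{Reach}(P,F)>0$, even if $F$ is a singleton.*
- (b) *No algorithm approximates the probability within $1/3$ after any one of these extensions: maximizing over schedulers; one constant assignment; zero tests as guards; an open half-space as $F$.*
- (c) *Approximation within $1/3$ for hyperplanes $F$ would decide the Skolem problem.*

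*Proof.* By Mihailova's theorem [21], some finitely generated subgroup $H$ of $\mathrm{SL}_4(\mathbb Z)$ has an undecidable membership problem. Let the variables form a matrix $x$, initially $I$, that is repeatedly multiplied by a random generator of $H$ or its inverse. Let $F=\{A\}$ for an integer matrix $A$. The probability is positive iff $A\in H$, which proves (a).

If a maximizing scheduler chooses the generators, or if we add the update $x:=I$, the probability is 1 when $A\in H$ and 0 otherwise. With zero tests we can simulate counter machines.

For half-spaces, let $z$ list the entries of $x$ and their pairwise products, with initial value $z_0$. The generators act on $z$ by invertible linear maps, and the squared Euclidean distance from $x$ to $A$ is an affine function $\theta(z)$. Let $F=\{\theta<1/2\}$. Add the invertible update $z:=(z+z_0)/2$, with probability so close to 1 that the mean Lipschitz constant of the updates is below 1.

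If $A\notin H$, the program stays in the convex hull of $H(z_0)$, where $\theta\ge1$. Suppose $A\in H$. The expected norm of $z$ stays bounded, so by Fatou's lemma almost every execution visits some ball infinitely often. For each ball, one fixed sequence of updates maps it into $F$: average many times, then apply a word for $A$. So $F$ is reached almost surely. This proves (b).

For (c), take the companion matrix of a linear recurrence as the only update. It can be assumed invertible after inspecting finitely many initial terms. ∎

## 5 Conclusions

For large classes of reversible programs, reachability probabilities can be computed even though reachability is undecidable and finite games may give only the trivial upper bound. The depth-based unrolling of [12] becomes a terminating procedure once it has a stopping rule. The grid domain supplies this rule, and the domain of algebraic sets then decides almost-sure reachability.

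We have not bounded the cost of finding a frame, and we have not implemented the method. For nonlinear programs, a solution of the commuting orbit problem would remove the exception in Theorem 2.

## References

1. P. A. Abdulla, N. Ben Henda, R. Mayr. Decisive Markov chains. *LMCS* 3(4), 2007.
2. P. A. Abdulla, N. Ben Henda, R. Mayr, S. Sandberg. Eager Markov chains. *ATVA*, 2006.
3. R. Aoun. Transience of algebraic varieties in linear groups: applications to generic Zariski density. *Ann. Inst. Fourier* 63, 2013.
4. L. Babai, R. Beals, J.-Y. Cai, G. Ivanyos, E. Luks. Multiplicative equations over commuting matrices. *SODA*, 1996.
5. B. Barbot, P. Bouyer, S. Haddad. Beyond decisiveness of infinite Markov chains. arXiv:2409.18670.
6. O. Becker, E. Breuillard. Uniform spectral gaps, non-abelian Littlewood–Offord and anti-concentration for random walks. arXiv:2512.15364.
7. J. Bell. A generalised Skolem–Mahler–Lech theorem for affine varieties. *J. London Math. Soc.* 73, 2006.
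8. A. Borel. *Linear Algebraic Groups*, 2nd ed. Springer, 1991.
9. S. Cantat, J. Xie. Algebraic actions of discrete groups: the $p$-adic method. *Acta Math.* 220, 2018.
10. H. Derksen, E. Jeandel, P. Koiran. Quantum automata and algebraic groups. *J. Symbolic Comput.* 39, 2005.
11. P. Diaconis, L. Saloff-Coste. Nash inequalities for finite Markov chains. *J. Theoret. Probab.* 9, 1996.
12. J. Esparza, A. Gaiser. Probabilistic abstractions with arbitrary domains. *SAS*, 2011. arXiv:1106.1364.
13. J. Esparza, A. Kučera, R. Mayr. Model checking probabilistic pushdown automata. *LICS*, 2004.
14. R. Faure, A. Finkel, L. Ye. Quantitative reachability properties beyond decisiveness. arXiv:2610.35308.
15. A. Finkel, S. Haddad, L. Ye. Introducing divergence for infinite probabilistic models. *RP*, 2023.
16. A. Gamburd, M. Shahshahani. Uniform diameter bounds for some families of Cayley graphs. *IMRN*, 2004.
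17. R. Kannan, R. Lipton. Polynomial-time algorithm for the orbit problem. *J. ACM* 33, 1986.
18. M. Kattenbelt, M. Kwiatkowska, G. Norman, D. Parker. Abstraction refinement for probabilistic software. *VMCAI*, 2009.
19. E. Kowalski. *The Large Sieve and its Applications*. Cambridge University Press, 2008.
20. É. Meyer, J. Giesl. Deciding termination of simple randomized loops. *MFCS*, 2025.
21. K. A. Mihailova. The occurrence problem for direct products of groups. *Dokl. Akad. Nauk SSSR* 119, 1958.
22. M. Müller-Olm, H. Seidl. Computing polynomial program invariants. *Inf. Process. Lett.* 91, 2004.
23. J. Oesterlé. Réduction modulo $p^n$ des sous-ensembles analytiques fermés de $\mathbb Z_p^N$. *Invent. Math.* 66, 1982.
24. B. Poonen. $p$-adic interpolation of iterates. *Bull. London Math. Soc.* 46, 2014.
25. N. Varopoulos, L. Saloff-Coste, T. Coulhon. *Analysis and Geometry on Groups*. Cambridge University Press, 1992.

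## Appendix

### Proof of Theorem 1

Fix a frame. Choose $b\ge1$ such that some $k\times k$ minor of the matrix with columns $\zeta_i(0)$ is nonzero modulo $p^b$. Multiplication by the adjugate shows that, for $\alpha\in\mathbb Z_p^k$,
$$\alpha\not\equiv0\pmod{p^{j+1}}\quad\Longrightarrow\quad\sum_i\alpha_i\zeta_i(0)\not\equiv0\pmod{p^{j+b}}. \tag{2}$$
The proof rests on the following lemma.

**Lemma 5.** *For every integer $s\ge0$ there is a set $\mathcal W_s\subseteq\Gamma$ of at least $p^{Ds}/C$ elements, each of length at most $Cp^s$, with the following property. For each $x\in p^b\mathbb Z_p^d$, the points $w(x)$ with $w\in\mathcal W_s$ are pairwise distinct modulo $p^{ms+b}$.*

*Proof.* **Approximate translations.** Let $A=1+p^aU$ and $B=1+p^{a'}U'$ be operators with $\|U\|,\|U'\|\le1$ and $a,a'\ge b$. Then
$$ABA^{-1}B^{-1}=1+p^{a+a'}[U,U']A^{-1}B^{-1}\equiv1+p^{a+a'}[U,U']\pmod{p^{a+a'+b}}. \tag{3}$$
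Let $\zeta$ be a bracket of length $\ell$, formed from $\partial_{g_1},\dots,\partial_{g_\ell}$, and let $j\ge\ell b$. Write $j=a_1+\dots+a_\ell$ with $b\le a_i\le j/\ell+1$. In the expression for $\zeta$, replace $\partial_{g_i}$ by $g_i^{p^{a_i}}$ and Lie brackets by group commutators. The resulting element $w$ has length at most $Cp^{j/\ell}$. By (1), (3) and induction on $\ell$, it satisfies $w^*\equiv1+p^j\zeta\pmod{p^{j+b}}$.

Apply this to the coordinate functions. The series $\zeta x_i$ have integral coefficients, so $\zeta(x)\equiv\zeta(0)\pmod{p^b}$ on $p^b\mathbb Z_p^d$. Therefore
$$w(x)\equiv x+p^j\zeta(0)\pmod{p^{j+b}}\qquad(x\in p^b\mathbb Z_p^d). \tag{4}$$
In particular $w$ preserves $p^b\mathbb Z_p^d$.

**Products.** Let $j_0$ be $b$ times the largest length of a $\zeta_i$. For $j\ge j_0$, let $w_{ij}$ be the element just constructed for $\zeta_i$. For each array of digits $a_{ij}\in\{0,\dots,p-1\}$, indexed by $1\le i\le k$ and $j_0\le j<m_is$, form the product $w_a$ of the $w_{ij}^{a_{ij}}$. Order the factors by increasing $j$, and for equal $j$ by $i$. There are at least $p^{Ds-kj_0}$ arrays, and
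$$|w_a|\le C\sum_i\sum_{j<m_is}p^{j/m_i}\le Cp^s.$$

Let $a\ne a'$, and let $j$ be the least level at which they differ. The factors of lower level agree, and take $x$ to a common point $x'\in p^b\mathbb Z_p^d$. By (4),
$$w_a(x)\equiv x'+\sum_i\alpha_i\zeta_i(0)\pmod{p^{j+b}},\qquad\text{where }\alpha_i=\sum_{j'\ge j}a_{ij'}p^{j'}.$$
The same holds for $a'$, with a vector $\alpha'\not\equiv\alpha\pmod{p^{j+1}}$. By (2), the points $w_a(x)$ and $w_{a'}(x)$ differ modulo $p^{j+b}$. Since $j<ms$, we can let $\mathcal W_s$ consist of the $w_a$. ∎

Now fix $t$ and put $J=mt+b$. The updates permute $X_J$, so $\mu(q,x)=\pi(q)$ is a stationary measure of $\mathcal M_J$. We use $\mu$ for norms on $Q\times X_J$, and counting measure for norms on $X_J$. For a real function $u$ on $Q\times X_J$, let
$$\mathcal E(u)=\sum_{e:q\to q'}\pi(q)\,\mathrm{pr}(e)\sum_{x\in X_J}\bigl(u(q,x)-u(q',f_e(x))\bigr)^2.$$

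**A Nash inequality.** We claim that, for $0\le s\le t$,
$$\|u\|_2^2\le Cp^{2s}\mathcal E(u)+Cp^{-Ds}\|u\|_1^2. \tag{5}$$
Put $h=u(q_0,\cdot)$ and $\eta=\mathcal E(u)^{1/2}$. The spanning tree gives $\|u(q,\cdot)-h\|_2\le C\eta$ for all $q$. Hence $\|h\circ f_e-h\|_2\le C\eta$ for every edge. Permutations preserve norms, so the triangle inequality gives
$$\|h\circ w-h\|_2\le C|w|\eta\qquad(w\in\Gamma). \tag{6}$$

Let $Y=\{x\in X_J:x\equiv0 \bmod p^b\}$. The group $\Gamma$ is transitive on $X_b$, which has at most $p^{bd}$ points. So each class modulo $p^b$ in $X_J$ equals $w(Y)$ for some $w$ with $|w|\le p^{bd}$. By (6),
$$\|u\|_2\le C\,\|h|_Y\|_2+C\eta.$$

Let $\bar h$ be the average of the functions $(h\circ w)|_Y$ over $w\in\mathcal W_s$. By (6), $\|h|_Y-\bar h\|_2\le Cp^s\eta$. By Lemma 5, $\|\bar h\|_\infty\le Cp^{-Ds}\|h\|_1$. Also $\|\bar h\|_1\le\|h\|_1\le C\|u\|_1$. Hence $\|\bar h\|_2^2\le Cp^{-Ds}\|u\|_1^2$, and (5) follows.

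**Decay.** Let $K=(1+K_0)/2$ be the transition operator of $\mathcal M_J$, where $K_0$ makes one program step. Since $\mu$ is stationary, $K_0$, $K$ and their adjoints are contractions in the norms $1$, $2$ and $\infty$. Therefore
$$\|u\|_2^2-\|Ku\|_2^2\ge\tfrac12\langle u,(1-K_0)u\rangle=\tfrac14\mathcal E(u),$$
and the same holds for the adjoint of $K$.

Let $\|u\|_1=1$ and $y_n=\|K^nu\|_2^2$. This sequence is nonincreasing, and $y_0\le1/\min_q\pi(q)$. By (5) there is a computable $A\ge1$ with
$$y_n\le Ap^{2s}(y_n-y_{n+1})+Ap^{-Ds}\qquad(0\le s\le t).$$
As long as $y_n\ge2Ap^{-Ds}$, we have $y_{n+1}\le(1-p^{-2s}/(2A))\,y_n$. So $y_n$ falls below $2A$ within $C$ steps. For each $s\ge1$, it falls from $2Ap^{-D(s-1)}$ to $2Ap^{-Ds}$ within $Cp^{2s}$ further steps. Summing over $s\le t$ gives $y_n\le2Ap^{-Dt}$ for $n\ge Cp^{2t}$.

For these $n$ we thus have $\|K^n\|_{1\to2}^2\le2Ap^{-Dt}$. The argument for the adjoint gives the same bound on $\|K^n\|_{2\to\infty}^2$. Hence $\|K^{n'}\|_{1\to\infty}\le2Ap^{-Dt}$ for all $n'\ge2n$. Applying this to the indicator function of $c$ proves the theorem. ∎

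### Proof of Lemma 4

We use the following *interpolation principle*. Let $g_1,\dots,g_k\in\Gamma$ and $x\in X$. Since $(g^n)^*=\exp(n\partial_g)$, the value of a polynomial at $(g_1^{n_1}\cdots g_k^{n_k})(x)$ is a power series in $n_1,\dots,n_k$ whose coefficients tend to 0. By Strassmann's theorem, applied to each variable in turn, such a series is zero if it vanishes on $(M\mathbb Z)^k$ for some $M\ge1$.

**(a)** Let $Z$ be a $\mathbb Q$-irreducible component of $V$ containing 0, and let $g\in\Gamma$. Since $g$ permutes the components, $g^M(Z)=Z$ for some $M\ge1$. So $g^n(0)\in Z$ for $n\in M\mathbb Z$, and by interpolation $g(0)\in Z$. Thus $X\subseteq Z$ and $V=Z$.

**(b)** If $P$ is almost commutative, there is $M\ge1$ such that $g^a$ and $h^{a'}$ commute on $X$ for all $g,h\in\Gamma$ and $a,a'\in M\mathbb Z$. By interpolation this also holds for $a=a'=1$. The converse is clear. Two updates commute on $X$ iff $X$ lies in a certain algebraic set, which is decidable by the remark after Lemma 2.

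**(c)** Let $I\subseteq\mathcal A$ be the closed ideal of series vanishing on $X$. It is stable under all $g^*$, hence under all $\partial_g$. For $g,h,w\in\Gamma$ and $\varphi\in\mathcal A$,
$$([\partial_g,\partial_h]\varphi)(w(0))=\bigl([\partial_{wgw^{-1}},\partial_{whw^{-1}}]\,w^*\varphi\bigr)(0)=0,$$
because $\rho_2=0$. So $\partial_g$ and $\partial_h$ commute on $\mathcal A/I$, and so do their exponentials $g^*$ and $h^*$. Applied to the coordinate functions, this says that $gh=hg$ on $X$.

**(d)** The fields in $L_1$ that vanish at 0 form a Lie subalgebra $\mathfrak h$. The hypothesis says $L_1=\mathfrak h+L_2$. If $L_1=\mathfrak h+L_m$, then $L_2\subseteq[L_1,L_1]\subseteq\mathfrak h+L_{m+1}$, and so $L_1=\mathfrak h+L_{m+1}$. The claim follows by induction. ∎

### Proof of Theorem 2 in the commutative case

By Lemma 4(b), we may assume that the updates commute on $X$.

**The commuting orbit problem is decidable for affine maps.** Use homogeneous coordinates. Compute a basis $w_1(x),\dots,w_s(x)$ of the span $U$ of the orbit of $x$, where the $w_i$ are group elements and $w_1$ is the identity. The group acts commutatively on $U$. If $y\notin U$, answer no. Otherwise let $B$ be the linear map of $U$ with $B(w_i(x))=w_i(y)$ for all $i$. By commutativity, $y=g(x)$ iff $B=g|_U$. Membership in a finitely generated abelian group of rational matrices is decidable [4].

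It remains to solve the reachability problem with an oracle for the commuting orbit problem. For affine programs all queries will be affine.

**Computing coordinates.** For $a\in\mathbb Z^E$, let $f^a$ be the product of the $f_e^{a_e}$, acting on $X$. Let $\Lambda=\{a:f^a(0)=0\}$, so that $X\cong\mathbb Z^E/\Lambda$. By interpolation, $g^M(0)=0$ with $M\ge1$ implies $g(0)=0$. So this quotient is torsion-free, and $\Lambda$ is a direct summand of $\mathbb Z^E$.

The image of $\Lambda$ in $(\mathbb Z/2)^E$ therefore has $2^{\operatorname{rank}\Lambda}$ elements. A vector $a\in\{0,1\}^E$ lies in this image iff $f^a(0)$ lies in the orbit of 0 under the group generated by the $f_e^2$. So the oracle gives the rank of $\Lambda$. Enumerate $\Lambda$ until that many independent vectors have appeared. Then $\Lambda$ is the set of integer points in their span.

This yields an explicit bijection $X\cong\mathbb Z^k$ under which each $f_e$ is a translation by a vector $v_e$. The oracle tells us which final states lie in $\Omega$, and we find their coordinates by search. If there are none, the probability is 0. Assume there is at least one.

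After scaling by $p$, the translation program is normal. If $k\ge1$, it has a frame of $k$ constant vector fields of weight 1. By Corollary 1,
$$\Pr\nolimits_\sigma(S_n=\tau)\le Cn^{-k/2}\qquad(\sigma\in\Omega,\ \tau\in F\cap\Omega). \tag{7}$$
Let $\nu=\sum_{e:q\to q'}\pi(q)\,\mathrm{pr}(e)\,v_e$ be the mean translation. There are four cases.

- **$k\ge3$.** Then (7) gives a horizon, and Lemma 2 applies.

- **$k\le1$.** Store the absolute value of the counter on a stack and its sign in the control state. For a probabilistic pushdown automaton, the probability of reaching a regular set of configurations can be compared effectively with any rational number [13]. This solves both parts of the problem.

- **$k=2$ and $\nu=0$.** The displacements between successive visits to a fixed location are independent and identically distributed, with mean zero and finite variance. By the Chung–Fuchs theorem every configuration is recurrent. Every step can therefore be undone by a path, and $\Omega$ is a single recurrent class. The probability is 1.

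- **$k=2$ and $\nu\ne0$.** Choose a rational linear form $\theta$ with $\theta(\nu)=2$. Solving the Poisson equation of the finite control chain gives rationals $c_q$ such that, for $\psi(q,x)=\theta(x)+c_q$, the process $\psi(S_n)-n$ is a martingale. Its increments are bounded. With $\Delta=\psi(\tau)-\psi(\sigma)$, Azuma's inequality gives
$$\Pr\nolimits_\sigma(S_n=\tau)\le2\exp\bigl(-(n-\Delta)^2/(Cn)\bigr).$$
Multiplying the $1/4$-th power of this bound by the $3/4$-th power of (7) gives
$$\Pr\nolimits_\sigma(S_n=\tau)\le Cn^{-3/4}\exp\bigl(-(n-\Delta)^2/(Cn)\bigr).$$
The sum over $R\le n<2R$ is at most $CR^{-3/4}R^{1/2}$, whatever $\Delta$ is. Summing over $R=T,2T,4T,\dots$ gives $CT^{-1/4}$. So we again have a horizon. ∎

### Proof of Theorem 3(b)

Identify $g\in\Gamma$ with the matrix of $g^*$ on polynomials of degree at most 1. Some power of $g$ lies in the identity component of $G$. Interpolation, applied to polynomials in the entries of $g^n$, shows that $g$ does too. So $G$ is connected, and the terms of its lower central series are closed connected normal subgroups defined over $\mathbb Q$ [8, §2].

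The Zariski closure of a finitely generated group of rational matrices is computable [10]. From $G$, elimination computes each term of the series: take the closure of the relevant set of commutators, and close it under products until the dimension stops growing. So we can compute $N$, and the hypothesis is a decidable first-order statement over $\mathbb C$.

We can also compute the Zariski closure $Z$ of $N(0)$, which is irreducible. Let $z=\dim Z$. If $z=0$, the hypothesis says that $F$ misses $\Omega$, and the probability is 0. Assume $z\ge1$.

**Frames of every weight exist.** We show $\rho_m\ge z$ for all $m$, following Chevalley's argument on algebraic hulls [8, §7]. Let $\mathfrak g$ be the Lie algebra of $G$ over $\mathbb Q_p$. By (1), each $\partial_g$ is tangent to $G$, so $L_1\subseteq\mathfrak g$.

For $g\in\Gamma$ we have $\operatorname{Ad}g=\exp(\operatorname{ad}\partial_g)$, and so $(\operatorname{Ad}g-1)L_m\subseteq L_{m+1}$. This condition is Zariski closed, so it holds on $G$. Differentiating gives $[\mathfrak g,L_m]\subseteq L_{m+1}$.

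The case $m=1$ now implies $(\operatorname{Ad}g-1)\mathfrak g\subseteq L_2$ for $g\in\Gamma$. The same argument gives $[\mathfrak g,\mathfrak g]\subseteq L_2$. By induction, for $m\ge2$ the space $L_m$ contains the $m$-th term of the lower central series of $\mathfrak g$. In characteristic zero this term is the Lie algebra of the corresponding subgroup of $G$ [8, §7], so it contains the Lie algebra of $N$. The values of the latter at 0 form the tangent space of $N(0)$. Hence $\rho_m\ge z$.

**Few translates of $Z$ are reachable.** The group $\Gamma/(\Gamma\cap N)$ has $|E|$ generators and is nilpotent of class at most $c$, for a known $c\ge1$. The value of a word in this group is determined by its Magnus expansion up to degree $c$. For words of length at most $n$, where $n\ge1$, this expansion has at most $(|E|+1)^c$ integer coefficients, each of absolute value at most $n^c$. So these words meet at most $Cn^\kappa$ cosets of $N$, for a computable integer $\kappa$.

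Since $N$ is normal, $g(Z)$ is the closure of $N(g(0))$ for every $g\in\Gamma$. Hence the values of the variables reachable in $n$ steps from any $\sigma\in\Omega$ lie in at most $Cn^\kappa$ sets $g(Z)$ with $g\in\Gamma$.

**Each translate meets $F$ in few classes.** Let $I$ be the prime ideal of $Z$, and let $s_0$ bound the degrees of the equations of $F$. Fix $q\in Q$ and $g\in\Gamma$. By hypothesis, some defining polynomial $\varphi$ of $F_q$ has $\varphi\circ g\notin I$. As $g$ is affine, $\varphi\circ g$ has degree at most $s_0$. Multiplication by it is injective modulo $I$, so
$$H_{I+(\varphi\circ g)}(s)\le H_I(s)-H_I(s-s_0)\le C(s+1)^{z-1},$$
with $C$ independent of $g$. The map $g$ permutes the residue classes modulo $p^J$. By Lemma 3, the set $F_q\cap g(Z)\cap X$ meets at most $Cp^{J(z-1)}$ of them.

**Conclusion.** Search for a frame of $z$ brackets, each of weight $m=2\kappa+3$. It exists because $\rho_m\ge z$, and it has $D=mz$. Theorem 1, with the largest admissible $t$, gives
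$$\Pr\nolimits_\sigma(S_n\in F)\le Cn^\kappa\,p^{mt(z-1)}\,p^{-mzt}\le Cn^{\kappa-m/2}=Cn^{-3/2}$$
for all $\sigma\in\Omega$. This yields a horizon, and Lemma 2 completes the proof. ∎
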